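\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,natbib,times}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}

\title{{\sc Truth, Deception and Orthogonality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertomeu and Cheynel (2026) characterize the linear equilibrium of a reporting game with lying and deception costs, and find the penalties that sustain full revelation most cheaply. We give a simpler proof of their characterization and of its main consequences. Bayes' rule reduces to a single zero covariance, which is a sum of three increasing functions of the belief sensitivity, one for each penalty. Existence, uniqueness and comparative statics can be read from this sum. The same covariance delivers sender welfare, and the optimal penalties follow by completing a square. One argument covers both separable and complementary costs. It also gives the separable frontier between information and welfare in closed form.
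\end{abstract}

\section{Introduction}

Why does a penalty on lying make a report less informative, when a penalty on deception makes it more so? \citet{BC26}, hereafter BC, establish this contrast for a sender whose language describes her information with noise. They characterize the unique linear equilibrium with positive belief sensitivity and use it to rank enforcement policies. A vanishing lying cost yields full revelation, but at an unbounded loss to the sender. A large deception cost, paired with a suitable lying cost, yields it at a finite loss. A penalty on the interaction of lying and deception can remove that loss altogether.

This note proves these results by a shorter route. BC label no statement a theorem. We take their main theorem to be the equilibrium characterization (their Propositions 1 and 5), together with the consequences announced in their abstract (their Corollaries 1--6, Lemma 1 and Proposition 3). We prove all of these from the primitives of the model.\footnote{We do not treat their split of the sender's loss into two parts (Proposition 2), their comparison with partitional equilibria (Proposition 4), or the extensions in their online appendix.}

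The argument rests on three observations. First, the sender's best response makes her deception, up to a constant, proportional to the gap between the belief that a truthful report would induce and her own belief. Bayes' rule says that the report is uncorrelated with this gap. The equilibrium equation is therefore a single covariance, in which each penalty multiplies an increasing function of the sensitivity. Second, the report is equivalent to the sender's signal plus a fraction of the language noise, and this fraction falls with the sensitivity. Third, once the deception cost is eliminated with the equilibrium equation, the sender's loss under separable costs has the form $A/c+A'c$, where $c$ is the lying cost and $A$ and $A'$ depend only on the sensitivity.

BC's proof, the only one that we know of, takes a different path. It substitutes the best-response coefficients into the regression formula for the belief and reduces the result to a quadratic. It then differentiates sensitivity, uncertainty, bias and welfare through the implicit function theorem, and expands welfare around an infinite deception cost to find the best policy. Complementarities require a second derivation. BC's existence argument is itself short. What we gain at that step is an equation that needs no reduction, covers both models, and displays its own monotonicity. That monotonicity makes the later calculations unnecessary: the sender's first-order condition is the only derivative that we take. As by-products, we obtain a formula for the frontier that BC display in their Figure 1, a converse to their result on optimal separable penalties, and costless revelation with any fixed positive complementarity.

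The model and its main conclusions are due to BC, who build on the distinction between lying and deception in \citet{Sob20} and on the lying costs of \citet{Kar09}. Two steps of their analysis of complementarities anticipate ours. They write the first-order condition in terms of the lie and the deception when computing welfare, and they note that residual uncertainty depends on the penalties only through the sensitivity. \citet{Ber26} solves a related Gaussian model with privately observed anchors, \citet{GN13} study affine equilibria with lying costs and noisy messages, and \citet{EN23} study belief-based deception costs. Treating a linear equilibrium as a regression condition is standard in the literature on costly misreporting \citep{FV00,DS04,FK19,Bal24}, and the result that a predictable bias is undone appears in \citet{Ste89}.

Our way of writing the equilibrium equation also has a classical counterpart. With separable costs, it is the normal equation for fitting a line when both variables are measured with error \citep{Adc78,Kum79,Dem43}. The bounds on the sensitivity are then the direct and reverse regression slopes of \citet{Gin21}. The proofs use no result from this literature.

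\section{The Model}

\subsection{Model setup}

The state $\theta\sim N(0,\sigma_\theta^2)$, the error $\epsilon\sim N(0,\sigma_\epsilon^2)$ and the language noise $x\sim N(m_x,\sigma_x^2)$ are independent, with $\sigma_\theta,\sigma_x>0$. The sender sees $s=\theta+\epsilon$ and $x$. She issues a report $r\in\mathbb{R}$, to which the receiver responds with a belief $P(r)$. As in BC, let
\[
\lambda\equiv\frac{\sigma_\theta^2}{\sigma_\theta^2+\sigma_\epsilon^2},
\qquad
\Delta\equiv\frac{\sigma_\theta^2+\sigma_\epsilon^2+\sigma_x^2}{\sigma_\theta^2},
\qquad\text{so that}\qquad \frac1\Delta<\lambda .
\]
Write $z\equiv s+x$ for the truthful message and $\mu\equiv\E(\theta|s)=\lambda s$ for the sender's own belief. Their second moments are
\begin{equation}\label{mom}
\Var(z)=\Delta\sigma_\theta^2,\qquad \Cov(z,\mu)=\sigma_\theta^2,\qquad \Var(\mu)=\lambda\sigma_\theta^2 .
\end{equation}
The \textit{lie} is $L\equiv r-z$ and the \textit{deception} is $D\equiv P(r)-\mu$. The sender's utility is
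\[
u(r;s,x)=P(r)-\tfrac12\big(cL^2+kLD+eD^2\big),
\]
with lying cost $c\ge0$, deception cost $e\ge0$ and complementarity $k\ge0$. BC's baseline is the separable case $k=0$.

\begin{definition}
A linear rational expectations equilibrium (LREE) consists of a strategy $R(s,x)=\alpha_0+\alpha_1s+\alpha_2x$ and a belief $P(r)=\beta_0+\beta r$ such that (i) $R(s,x)$ maximizes $u(\cdot\,;s,x)$ for all $(s,x)$, and (ii) $P(R)=\E(\theta|R)$.
\end{definition}

We call $\beta$ the sensitivity; BC denote it by $\beta_1$.

\subsection{Linear equilibrium}

Let $c>0$ and fix a linear belief with $\beta>0$. Define
\[
a\equiv c+\tfrac{k}{2}\beta>0,\qquad b\equiv e\beta+\tfrac{k}{2}\ge0,\qquad N\equiv\beta z-\mu .
\]
Up to a constant, $N$ is the deception that a truthful report would cause. Utility is quadratic in $r$ with leading coefficient $-(a+\beta b)/2<0$. The best response is therefore the unique solution of the first-order condition
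\begin{equation}\label{foc}
aL+bD=\beta .
\end{equation}
Solving for the report, and then for the deception, gives
\begin{align}
(a+\beta b)\,r&=az+b\mu+\beta-b\beta_0,\label{rep}\\
(a+\beta b)\,D&=aN+a\beta_0+\beta^2.\label{dec}
\end{align}

We turn to the receiver. By joint normality, $P(r)=\E(\theta|r)$ if and only if the error $P(r)-\theta$ has mean zero and is uncorrelated with $r$. This error differs from $D$ by $\mu-\theta$, which has mean zero and is independent of $(s,x)$. Bayes' rule is thus equivalent to
\[
\E(D)=0\qquad\text{and}\qquad\Cov(r,D)=0 .
\]
By \eqref{dec}, the first condition says that $\beta_0=-\beta(m_x+\beta/a)$. By \eqref{rep} and \eqref{dec}, the second says that $\Cov(az+b\mu,N)=0$. From \eqref{mom},
\begin{equation}\label{cov}
\Cov(z,N)=\sigma_\theta^2(\Delta\beta-1),\qquad \Cov(\mu,N)=-\sigma_\theta^2(\lambda-\beta),
\end{equation}
so the second condition is the \textit{balance equation}
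\begin{equation}\label{bal}
a(\Delta\beta-1)=b(\lambda-\beta).
\end{equation}
Dividing by $\beta$ and grouping terms by penalty, we obtain
\begin{equation}\label{F}
F(\beta)\equiv c\Big[\Delta-\frac1\beta\Big]+e\big[\beta-\lambda\big]+\frac k2\Big[\Delta\beta-\frac\lambda\beta\Big]=0 .
\end{equation}
Each bracket is strictly increasing on $(0,\infty)$. The three brackets vanish at $1/\Delta$, at $\lambda$, and at the geometric mean $\bar\beta\equiv\sqrt{\lambda/\Delta}$ of these two numbers, respectively.

\begin{proposition}[BC, Propositions 1 and 5]\label{P1}
If $c>0$, exactly one LREE has positive sensitivity.
\begin{itemize}
\item[(i)] Its sensitivity $\beta$ is the only positive root of $F$. This root lies in $(1/\Delta,\lambda)$ if $e+k>0$ and equals $1/\Delta$ if $e=k=0$. The intercept is $\beta_0=-\beta(m_x+\beta/a)$.
\item[(ii)] Its reporting strategy has coefficients
\[
\alpha_0=\frac\beta a+\frac{\beta b}{a+\beta b}\,m_x,\qquad
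\alpha_1=\frac{a+\lambda b}{a+\beta b},\qquad
\alpha_2=\frac{a}{a+\beta b}.
\]
\end{itemize}
If $c=k=0$, every LREE has $P\equiv0$.
\end{proposition}

The function $-\beta F(\beta)$ is BC's quadratic $\Gamma^c$, and their $\Gamma$ when $k=0$. In the form \eqref{F}, it shows that each penalty pulls the sensitivity toward the zero of its own bracket. The lying cost pulls toward $1/\Delta$, the right response to a truthful report. The deception cost pulls toward $\lambda$, the right response to a report of the signal itself. The complementarity pulls toward a point in between.

\section{Analysis}

\subsection{Preliminaries}

From now on, $c>0$ and all quantities refer to the equilibrium of Proposition \ref{P1}. We study the bias $B\equiv\E(r-s)$, the residual uncertainty $\Sigma\equiv\Var(\theta|r)$ and the sender's welfare $W\equiv\E(u)$.

Taking expectations in \eqref{foc} gives $\E(L)=\beta/a$, so
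\begin{equation}\label{B}
B=m_x+\frac{1}{c/\beta+k/2}.
\end{equation}
By \eqref{rep}, observing $r$ amounts to observing $s+\eta x$, where $\eta\equiv1/(1+\lambda b/a)$. By \eqref{bal}, $b/a=(\Delta\beta-1)/(\lambda-\beta)$. Hence
\begin{equation}\label{S}
\eta=\frac{\lambda/\beta-1}{\lambda\Delta-1},
\qquad
\Sigma=\Var(\theta\,|\,s+\eta x)=\sigma_\theta^2-\frac{\sigma_\theta^4}{\sigma_\theta^2+\sigma_\epsilon^2+\eta^2\sigma_x^2}.
\end{equation}
As $\beta$ rises from $1/\Delta$ to $\lambda$, the transmitted fraction of noise $\eta$ falls from one to zero. Thus $\Sigma$ is a continuous and strictly decreasing function of $\beta$ alone, and \textit{full revelation}, $\Sigma\to\Var(\theta|s)$, is equivalent to $\beta\to\lambda$.

One inequality will establish full revelation in every limit that we consider. Replacing $\beta$ by the larger number $\lambda$ in the first and third brackets of \eqref{F} gives
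\begin{equation}\label{gap}
0\le e(\lambda-\beta)\le(\lambda\Delta-1)\Big(\frac c\lambda+\frac k2\Big).
\end{equation}

\subsection{Residual uncertainty and bias}

Since $\Sigma$ and $B$ are monotone in $\beta$, their comparative statics follow from the directions in which the penalties pull.

\begin{corollary}[BC, Corollaries 1, 2 and 4]\label{C1}
Fix $k\ge0$.
\begin{itemize}
\item[(i)] A higher $e$ raises $\beta$ and $B$ and lowers $\Sigma$.
\item[(ii)] A higher $c$ lowers $B$. If $e+k>0$, it also lowers $\beta$ and raises $\Sigma$.
\item[(iii)] If $k=0$, $e>0$ is fixed and $c\to0$, then $\beta\to\lambda$, $\Sigma\to\Var(\theta|s)$, $P(r)\to\E(\theta|s)$ in mean square, and $B\to\infty$.\footnote{BC's Corollary 2 prints the limiting belief as $s$. As their limit for the sensitivity indicates, it is $\lambda s$.}
\end{itemize}
\end{corollary}

\subsection{Sender welfare}

The orthogonality of the report and $N$ also determines the sender's expected penalty.

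\begin{lemma}[BC, Lemma 1 and Corollary 5]\label{L1}
With $\delta\equiv ce-k^2/4$,
\begin{equation}\label{W}
-2W=\frac{c\beta^2}{a^2}+\frac{\delta\,\sigma_\theta^2(\lambda-\beta)}{a}.
\end{equation}
\end{lemma}

For the rest of this section, let $k=0$. Define
\[
g(\beta)\equiv\sigma_\theta^2\Big(\Delta-\frac1\beta\Big),
\]
which increases from $g(1/\Delta)=0$ to $g(\lambda)=\sigma_x^2$. The balance equation becomes
\begin{equation}\label{bal0}
e\,\sigma_\theta^2(\lambda-\beta)=c\,g(\beta),
\end{equation}
and it removes $e$ from \eqref{W}:
\begin{equation}\label{W0}
-2W=\frac{\beta^2}{c}+c\,g(\beta)
=2\beta\sqrt{g(\beta)}+\frac{\big(\beta-c\sqrt{g(\beta)}\big)^2}{c}.
\end{equation}
The first expression shows that, at a given lying cost, a higher sensitivity hurts the sender.

\begin{proposition}[BC, Proposition 3]\label{P2}
Let $k=0$ and $\hat e\equiv\sqrt{\Delta/\lambda}\,/\sigma_x$.
\begin{itemize}
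\item[(i)] $W$ is strictly decreasing in $e$.
\item[(ii)] $W$ is strictly increasing in $c$ if $e\le\hat e$, and is inverse U-shaped in $c$ if $e>\hat e$.\footnote{BC's statement places the boundary $e=\hat e$ in the second case. It belongs to the first.} For any $e$, $W\to-\infty$ as $c\to0$.
\end{itemize}
\end{proposition}

The second expression in \eqref{W0} solves the design problem. Choosing a level of information means choosing $\beta$. The lying cost then remains free, because $e$ can be adjusted to satisfy \eqref{bal0}, and the best choice makes the square vanish.

\begin{corollary}[extends BC, Corollary 3]\label{C2}
Let $k=0$.
\begin{itemize}
\item[(i)] Among the penalties that induce a given $\beta\in(1/\Delta,\lambda)$, the highest welfare is $-\beta\sqrt{g(\beta)}$. It is attained only at
\[
c=\frac{\beta}{\sqrt{g(\beta)}},\qquad e=\frac{\beta\sqrt{g(\beta)}}{\sigma_\theta^2(\lambda-\beta)}.
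\]
\item[(ii)] Among the sequences $(c_i,e_i)$ along which $\Sigma_i\to\Var(\theta|s)$ and $W_i$ converges, the highest limit of $W_i$ is $-\lambda\sigma_x$. A sequence reaches full revelation with this limit if and only if $c_i\to\lambda/\sigma_x$ and $e_i\to\infty$.\footnote{Here and in Proposition \ref{P3}, terms with $c_i=0$ may be ignored. They give $P\equiv0$, so a fully revealing sequence contains only finitely many.}
\end{itemize}
\end{corollary}

Part (i), together with \eqref{S}, parametrizes the frontier between residual uncertainty and sender welfare. BC's optimal policy is its endpoint.

\section{Complementarity between Lying and Deception}

Proposition \ref{P1}, Corollary \ref{C1} and Lemma \ref{L1} already allow for $k>0$. It remains to vary $k$ and then to choose it.

\begin{corollary}[BC, Proposition 5 and Corollary 4]\label{C3}
The difference $\bar\beta-\beta$ has the sign of $c\Delta-e\lambda$. A higher $k$ raises $\beta$ and lowers $\Sigma$ if this sign is positive, does the reverse if it is negative, and changes neither if it is zero. A higher $k$ lowers $B$ when $\beta\ge\bar\beta$. When $\beta<\bar\beta$, it can move $B$ in either direction.
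\end{corollary}

Following BC, we restrict the designer to convex penalties, $k^2\le4ce$. The two terms of \eqref{W} can then be bounded separately.

\begin{proposition}[extends BC, Corollary 6]\label{P3}
If $k^2\le4ce$, then $W\le0$. If also $k>0$, then
\begin{equation}\label{bound}
-W\le\frac{2c}{k^2}+\frac{\sigma_x^2}{2}\Big(c-\frac{k^2}{4e}\Big).
\end{equation}
Among the sequences with $k_i^2\le4c_ie_i$ along which $\Sigma_i\to\Var(\theta|s)$ and $W_i$ converges, the highest limit of $W_i$ is zero. A sequence with $k_i^2\le4c_ie_i$ reaches full revelation with this limit in each of the following cases:
\begin{itemize}
\item[(i)] $c_i\to c^0\in(0,\infty)$, $e_i\to\infty$ and $k_i\sim2\sqrt{c^0e_i}$;
\item[(ii)] $k_i=k>0$ is fixed and $c_i\to0$.
\end{itemize}
\end{proposition}

Case (i) is BC's design. Case (ii) shows that the complementarity need not grow. By \eqref{B}, any $k>0$ keeps the average lie below $2/k$, so the lying cost can vanish without the exploding bias of Corollary \ref{C1}(iii).

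\section{Conclusion}

The sender trades a lie against a deception at a fixed rate, and a Bayesian receiver leaves no deception that the report could predict. Together, these facts give the balance equation. Its monotonicity accounts for the opposite effects of the two penalties, and the orthogonality behind it determines what communication costs the sender. The argument relies on linear strategies, and it does not address whether equilibria outside that class can do better.

\section*{Appendix A: Omitted Proofs}

\noindent\textbf{Proof of Proposition \ref{P1}:}
By Section 2.2, a pair $(R,P)$ with $\beta>0$ is an LREE if and only if $R$ is given by \eqref{rep}, $\beta_0=-\beta(m_x+\beta/a)$ and $F(\beta)=0$. Since $c>0$, the continuous function $F$ is strictly increasing on $(0,\infty)$. The signs of the brackets give $F(1/\Delta)\le0<F(\lambda)$, with equality only if $e=k=0$. This proves uniqueness, existence and (i). Inserting $\beta_0$ into \eqref{rep} gives (ii).

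If $c=k=0$ and $\beta\ne0$, the first-order condition reads $eD=1$. This contradicts $\E(D)=0$, which holds by iterated expectations. So $P$ is constant, and it equals $\E(\theta)=0$. $\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C1}:}
Raising one penalty adds a positive multiple of its bracket to the increasing function $F$. The root therefore rises if that bracket is negative at the old root, falls if it is positive, and stays put if it is zero. By Proposition \ref{P1}, the bracket of $e$ is negative at the root. The bracket of $c$ is positive there if $e+k>0$, and zero otherwise. This gives the claims about $\beta$ in (i) and (ii). Those about $B$ and $\Sigma$ follow from \eqref{B} and \eqref{S}.

For (iii), \eqref{gap} gives $\beta\to\lambda$. Then \eqref{B} gives $B\to\infty$, and \eqref{S} gives $\Sigma\to\Var(\theta|s)$. Since $\theta-P(r)=(\theta-\mu)-D$ is a difference of independent terms, $\E(D^2)=\Sigma-\Var(\theta|s)\to0$. $\Box$

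\medskip
\noindent\textbf{Proof of Lemma \ref{L1}:}
Because $\E(P(r))=0$, we have $-2W=\E(cL^2+kLD+eD^2)$. Substitute $L=(\beta-bD)/a$ from \eqref{foc}. The terms linear in $D$ have mean zero, which leaves
\[
-2W=\frac{c\beta^2}{a^2}+\frac{cb^2-kab+ea^2}{a^2}\,\Var(D).
\]
The definitions of $a$ and $b$ give $cb-\frac k2a=\beta\delta$ and $ea-\frac k2b=\delta$. Hence $cb^2-kab+ea^2=\delta(a+\beta b)$. Finally, \eqref{dec}, the orthogonality $\Cov(r,N)=0$ and \eqref{cov} give
\[
\frac{a+\beta b}{a}\,\Var(D)=\Cov(D,N)=-\Cov(\mu,N)=\sigma_\theta^2(\lambda-\beta).\qquad\Box
\]

\medskip
\noindent\textbf{Proof of Proposition \ref{P2}:}
At fixed $c$, the loss $\beta^2/c+c\,g(\beta)$ increases in $\beta$, and $\beta$ increases in $e$. This proves (i). By \eqref{W0}, $-2W\ge1/(c\Delta^2)$, with equality when $e=0$. This proves the limit in (ii) and settles the case $e=0$.

Now fix $e>0$ and let $y\equiv\lambda-\beta$. By Corollary \ref{C1}, $y$ increases strictly in $c$. It covers the whole interval $(0,\lambda-1/\Delta)$, because \eqref{bal0} can be solved for $c=e\beta y/(\Delta\beta-1)>0$ at each point of that interval. Substituting this value into \eqref{W} gives
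\[
-2eW=\frac{\beta(\Delta\beta-1)}{y}+e^2\sigma_\theta^2y
=\frac{\lambda(\lambda\Delta-1)}{y}+(\Delta+e^2\sigma_\theta^2)\,y+1-2\lambda\Delta .
\]
The right side falls until $y_0\equiv\sqrt{\lambda(\lambda\Delta-1)/(\Delta+e^2\sigma_\theta^2)}$ and rises afterward. The turning point lies in the interval if and only if $y_0<(\lambda\Delta-1)/\Delta$, that is, $e^2\sigma_\theta^2(\lambda\Delta-1)>\Delta$. Since $\sigma_\theta^2(\lambda\Delta-1)=\lambda\sigma_x^2$, this is $e>\hat e$. $\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C2}:}
For each $\beta\in(1/\Delta,\lambda)$ and $c>0$, exactly one $e$ satisfies \eqref{bal0}. Part (i) thus follows by setting the square in \eqref{W0} to zero.

Full revelation means $\beta_i\to\lambda$, hence $g(\beta_i)\to\sigma_x^2$, so \eqref{W0} gives $\lim W_i\le-\lambda\sigma_x$. If $c_i\to\lambda/\sigma_x$ and $e_i\to\infty$, then $\beta_i\to\lambda$ by \eqref{gap}, and $W_i\to-\lambda\sigma_x$ by \eqref{W0}. Conversely, suppose that $\beta_i\to\lambda$ and $W_i\to-\lambda\sigma_x$. The last term of \eqref{W0} then tends to zero, and $c_i$ is bounded because $c_i\,g(\beta_i)\le-2W_i$. Hence $\beta_i-c_i\sqrt{g(\beta_i)}\to0$, which is $c_i\to\lambda/\sigma_x$. Equation \eqref{bal0} then forces $e_i\to\infty$. $\Box$

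\medskip
\noindent\textbf{Proof of Corollary \ref{C3}:}
Since $1/\bar\beta=\Delta\bar\beta/\lambda$, we have $F(\bar\beta)=(1-\bar\beta/\lambda)(c\Delta-e\lambda)$. As $F$ is increasing, $\bar\beta-\beta$ has the sign of $c\Delta-e\lambda$. The bracket of $k$ has the sign of $\beta-\bar\beta$, so the rule in the proof of Corollary \ref{C1} gives the direction of $\beta$, and \eqref{S} gives that of $\Sigma$. If $\beta\ge\bar\beta$, then $c/\beta+k/2$ increases in $k$, and $B$ falls by \eqref{B}.

To see that both directions occur when $\beta<\bar\beta$, take $e=0$. Then \eqref{F} gives
\[
\frac c\beta+\frac k2=c\Delta+\frac k2\Big(1+\Delta\beta-\frac\lambda\beta\Big),
\]
and the term in parentheses tends to $2-\lambda\Delta$ as $k\to0$. Introducing a small $k$ therefore lowers $B$ if $\lambda\Delta<2$ and raises it if $\lambda\Delta>2$. $\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{P3}:}
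If $\delta\ge0$, both terms of \eqref{W} are nonnegative, so $W\le0$. If also $k>0$, then $e>0$. The first term is at most $4c/k^2$, since $a\ge k\beta/2$. By \eqref{bal} and $b\ge e\beta$, the second term satisfies
\[
\frac{\delta\,\sigma_\theta^2(\lambda-\beta)}{a}=\frac{\delta\beta\,g(\beta)}{b}\le\frac{\delta\sigma_x^2}{e}.
\]
Adding the two bounds gives \eqref{bound}.

In case (i), $k_i\to\infty$ and $k_i^2/(4e_i)\to c^0$. In case (ii), $e_i\ge k^2/(4c_i)\to\infty$ and $0\le c_i-k^2/(4e_i)\le c_i\to0$. In both cases the right side of \eqref{bound} tends to zero, so $W_i\to0$. In both cases also $c_i/e_i\to0$ and $k_i/e_i\to0$, so \eqref{gap} gives $\beta_i\to\lambda$, which is full revelation. $\Box$

\begin{thebibliography}{99}

\bibitem[Adcock(1878)]{Adc78}
Adcock, R. J. (1878). A problem in least squares. \textit{The Analyst} 5, 53--54.

\bibitem[Ball(2024)]{Bal24}
Ball, I. (2024). Scoring strategic agents. arXiv:1909.01888.

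\bibitem[Bertomeu(2026)]{Ber26}
Bertomeu, J. (2026). Private languages. arXiv:2605.24730.

\bibitem[Bertomeu and Cheynel(2026)]{BC26}
Bertomeu, J. and E. Cheynel (2026). Truth and deception. arXiv:2610.28783.

\bibitem[Deming(1943)]{Dem43}
Deming, W. E. (1943). \textit{Statistical Adjustment of Data}. New York: Wiley.

\bibitem[Dye and Sridhar(2004)]{DS04}
Dye, R. A. and S. S. Sridhar (2004). Reliability-relevance trade-offs and the efficiency of aggregation. \textit{Journal of Accounting Research} 42, 51--88.

\bibitem[Eilat and Neeman(2023)]{EN23}
Eilat, R. and Z. Neeman (2023). Communication with endogenous deception costs. \textit{Journal of Economic Theory} 207, 105572.

\bibitem[Fischer and Verrecchia(2000)]{FV00}
Fischer, P. E. and R. E. Verrecchia (2000). Reporting bias. \textit{The Accounting Review} 75, 229--245.

\bibitem[Frankel and Kartik(2019)]{FK19}
Frankel, A. and N. Kartik (2019). Muddled information. \textit{Journal of Political Economy} 127, 1739--1776.

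\bibitem[Gini(1921)]{Gin21}
Gini, C. (1921). Sull'interpolazione di una retta quando i valori della variabile indipendente sono affetti da errori accidentali. \textit{Metron} 1, 63--82.

\bibitem[Gordon and N\"oldeke(2013)]{GN13}
Gordon, S. and G. N\"oldeke (2013). Hyperbole, litotes and irony: Noisy communication with lying costs. Working paper.

\bibitem[Kartik(2009)]{Kar09}
Kartik, N. (2009). Strategic communication with lying costs. \textit{Review of Economic Studies} 76, 1359--1395.

\bibitem[Kummell(1879)]{Kum79}
Kummell, C. H. (1879). Reduction of observation equations which contain more than one observed quantity. \textit{The Analyst} 6, 97--105.

\bibitem[Sobel(2020)]{Sob20}
Sobel, J. (2020). Lying and deception in games. \textit{Journal of Political Economy} 128, 907--947.

\bibitem[Stein(1989)]{Ste89}
Stein, J. C. (1989). Efficient capital markets, inefficient firms: A model of myopic corporate behavior. \textit{Quarterly Journal of Economics} 104, 655--669.

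\end{thebibliography}
\end{document}
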